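\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\X}{\mathbf X}
\newcommand{\Qh}{Q_{\hat T}}
\newcommand{\Qo}{\check Q_T}
\newcommand{\capa}{\mathrm{cap}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Obstacle problem for semilinear PDEs in divergence form and
reflected BSDEs: a direct proof}
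\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klimsiak's theorem on existence, uniqueness,
stochastic representation and approximation of solutions of the
semilinear parabolic obstacle problem with measurable coefficients and
a measurable obstacle. The proof is based on one energy estimate and on
a pathwise passage to the limit in convex combinations of the penalized
equations. It uses neither the existence theory of reflected BSDEs nor
structure theorems for parabolic potentials and soft measures.
\end{abstract}

\section{Introduction}

On $Q_T=[0,T]\times\R^d$ consider the operator
\[
L_t=\tfrac12\operatorname{div}(a(t,x)\nabla)+b(t,x)\cdot\nabla ,
\]
whose coefficients are measurable, with $a$ symmetric,
$\lambda I\le a\le\Lambda I$ and $|b_i|\le\Lambda$ for some
$0<\lambda\le\Lambda$. Put $\sigma=a^{1/2}$ and
$f_u=f(\cdot,\cdot,u,\sigma\nabla u)$. Our subject is the obstacle
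problem
\begin{equation}\label{op}
\min(u-h,\,-\partial_tu-L_tu-f_u)=0,\qquad u(T)=\varphi,
\end{equation}
under the following hypotheses (the notation is explained at the end of
the section).
\begin{enumerate}
\item[(H1)] $\varphi\in\LL_{2,\varrho}(\R^d)$.
\item[(H2)] $f$ is measurable, Lipschitz in $(y,z)$ uniformly in
$(t,x)$, and $|f(t,x,y,z)|\le g(t,x)+M(|y|+|z|)$ with $M>0$ and
$g\in\LL_{2,\varrho}(Q_T)$.
\item[(H3)] $h\in\LL_{2,\varrho}(Q_T)$, $h(T)\le\varphi$ a.e., and $h$
is majorized a.e.\ by a parabolic potential.
\end{enumerate}

For irregular obstacles, the variational theory of \cite{MP} singles
out a minimal solution. It is the limit of the solutions of the
penalized problems
\begin{equation}\label{pen}
\partial_tu_n+L_tu_n=-f_{u_n}-k_n,\qquad k_n=n(h-u_n)^+,\qquad
u_n(T)=\varphi .
\end{equation}
In the linear case this solution was described by means of potential
theory in \cite{P79}. The link between \eqref{op} and reflected
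backward stochastic differential equations (RBSDEs) was found, for
regular data, in \cite{EKPPQ}. Klimsiak
\cite[Theorems 5.2 and 5.3]{K} treated the general case (H1)--(H3). He
defined a solution as a pair $(u,\mu)$, where $\mu$ is a measure obeying
a minimality condition along the paths of the diffusion generated by
$L_t$. He proved that there is exactly one solution, that it solves an
RBSDE for all starting points outside an explicit set of capacity zero,
and that $u_n$ and $\nabla u_n$ converge strongly. This is the theorem
we reprove (Theorem \ref{main}).

The proof in \cite{K} begins with a structure theorem for parabolic
potentials, obtained from Steklov averages and a forward--backward
stochastic calculus based on the Lyons--Zheng decomposition. The RBSDE
is then solved by the theorem of Peng and Xu \cite{PX}, which rests on
martingale representation and on the monotonic limit theorem of
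\cite{Peng}. Measures are matched with additive functionals through the
decomposition of soft measures in \cite{DPP} and the equivalence of two
capacities. The later papers \cite{KR,K18}, which allow measure data,
also go through the theory of RBSDEs.

We use none of these results. Apart from textbook material, we need
Aronson's estimates and Rozkosz's formula for the Cauchy problem with
bounded data and no obstacle (Theorem \ref{roz}). Three observations
account for the saving.

First, the energy estimate for \eqref{pen} requires only a one-sided
bound on the time derivative of a majorant of the obstacle. We may
therefore take as the obstacle not only $h$, but also a test function or
a competing solution. In this way a single construction gives existence,
integrability of test functions and uniqueness, and no separate study of
potentials is needed.

Second, convex combinations of the $u_n$ whose gradients converge fast
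in $\LL_{2,\varrho}$ serve all starting points at once. Their penalty
terms converge along almost every path, at all times after the initial
one. This gives an explicit formula for the additive functional, and its
correspondence with $\mu$ follows at once.

Third, the minimality condition is obtained by stopping the $n$th
equation when its penalty first acts.

Several of the devices are borrowed. Energy estimates for penalized
problems go back to \cite{MP}, and majorizing a test function by the
solution of an obstacle problem to Pierre \cite{P83}. The truncation
argument for gradients is that of \cite{BM}. Convex combinations of
penalized solutions are used for continuous and quasi-continuous
obstacles in \cite{MS,DMZ}, and convex combinations of supersolutions of
BSDEs in \cite{DHK}. Deducing right continuity from semicontinuity is
the idea of \cite[Lemma 2.2]{Peng}. Our applications of It\^o's formula
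are the usual ones of \cite{EKPPQ}, and the stopping argument is a
variant of a classical one in optimal stopping \cite{EK}. Lemma
\ref{lin} and the hitting time argument in Proposition \ref{stoch} have
counterparts in \cite{K}. All these steps are proved below.

Two points in the wording of \cite[Theorem 5.3]{K} have to be made
precise for the statement to be true: the choice of the version of $u$,
and the power of the weight in the $\LL_p$ norm for $p<2$. They are
discussed in Remark \ref{versions} and Example \ref{weight}.

\medskip
We fix the following notation. Put $\Qh=[0,T)\times\R^d$,
$\Qo=(0,T)\times\R^d$ and $\DD=C_c^\infty((0,T]\times\R^d)$. Lebesgue
measure on $\R^d$ is denoted by $m$, and $\int_r^t$ means
$\int_{(r,t]}$. As in \cite{K}, $\varrho(x)=(1+|x|^2)^{-\alpha}$ is an
integrable weight, so the measures $\nu=\varrho^2\,dx$ and
$\pi=dt\otimes\nu$ are finite. We set
\begin{gather*}
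H=\LL_{2,\varrho}(\R^d)=\LL_2(\nu),\qquad
V=\{v\in H:|\nabla v|\in H\},\\
\HH=\LL_{2,\varrho}(Q_T)=\LL_2(\pi),\qquad \VV=\LL_2(0,T;V),\\
\WW=\{v\in\VV:\partial_tv\in\VV'\},\qquad \WW_0=\{v\in\WW:v(0)=0\}.
\end{gather*}
The scalar product of $H$ and the duality between $V'$ and $V$ are both
written $(\cdot,\cdot)$, and
$\langle\cdot,\cdot\rangle=\int_0^T(\cdot,\cdot)\,dt$. Let
$\|v\|_\PP=\esssup_t\|v(t)\|_H+\|v\|_\VV$. The class $\PP$ of parabolic
potentials consists of all $v$ such that $\|v\|_\PP<\infty$ and
$\partial_tv+L_tv+f_v\le0$ in the sense of distributions on $\Qo$. The
data are taken Borel. Constants $C$ depend only on
$d,T,\lambda,\Lambda,\varrho$ and the constants in (H2).

\section{Preliminaries}

Put $\tilde b=\varrho^{-1}a\nabla\varrho-b$, which is bounded, and
\[
\EE_t(v,\eta)=-(L_tv,\eta)
=\int\big(\tfrac12a\nabla v\cdot\nabla\eta
+\eta\,\tilde b\cdot\nabla v\big)\,d\nu .
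\]
These forms are uniformly bounded on $V$, and
$\EE_t(v,v)\ge\frac\lambda4\|v\|_V^2-C\|v\|_H^2$. For $v\in\VV$ and
$\eta\in\WW$ let
\[
\EE(v,\eta)=\langle\partial_t\eta,v\rangle+\int_0^T\EE_t(v,\eta)\,dt .
\]
We use freely the standard theory of such forms (see \cite{Lions}): the
embedding $\WW\subset C([0,T];H)$, the chain rule in $\WW$, and
well-posedness in $\WW$ of the Cauchy problem with a Lipschitz
right-hand side. If $G\in\HH$ and $w\in\WW$ solves
\begin{equation}\label{cauchy}
\partial_tw+L_tw=-G,\qquad w(T)=\varphi,
\end{equation}
then
\begin{equation}\label{weak}
\EE(w,\eta)=\langle G,\eta\rangle+(\varphi,\eta(T))-(w(0),\eta(0)),
\qquad\eta\in\WW .
\end{equation}
The space $\DD$ is dense in $\WW_0$, and $C_c^\infty(\Qo)$ is dense in
$\{\eta\in\WW_0:\eta(T)=0\}$. The usual approximations (an affine change
of time, cut-off and convolution) preserve nonnegativity.

\begin{lemma}\label{max}
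Let $z\in\VV$ and $c\ge0$. If
$\EE(z,\eta)+c\langle|z|+|\nabla z|,\eta\rangle\ge0$ for all nonnegative
$\eta\in\WW_0$, then $z\ge0$ a.e.
\end{lemma}

\begin{proof}
Write $c(|z|+|\nabla z|)=\gamma z+\beta\cdot\nabla z$ with bounded
measurable $\gamma,\beta$. Let $\eta\in\WW_0$ solve the linear forward
problem
\[
\EE(v,\eta)+\langle\gamma v+\beta\cdot\nabla v,\eta\rangle
=\langle z^-,v\rangle,\qquad v\in\VV .
\]
The choice $v=-\eta^-\mathbf 1_{[0,t]}$ and Gronwall's lemma show that
$\eta\ge0$. The choice $v=z$ then gives $-\|z^-\|_\HH^2\ge0$.
\end{proof}

Let $(X,P_{s,x})$, $(s,x)\in\Qh$, be the diffusion generated by $L_t$
(see \cite{R96}), and put $\X_t=(t,X_t)$. It is strong Markov, and its
completed natural filtration $(\GG^s_t)$ is right continuous. By
\cite{Aronson}, the transition density $p(s,x,t,y)$ is continuous for
$t>s$ and has two-sided Gaussian bounds. Since
$\varrho(x)\le C\varrho(y)(1+|x-y|^2)^\alpha$, these bounds give
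\begin{gather}
C^{-1}\varrho^2(y)\le\int p(s,x,t,y)\,\nu(dx)\le C\varrho^2(y),
\qquad s<t\le T,\label{equiv}\\
p(s,x,t,y)\le c(s,x,r)\,\varrho^2(y),\qquad s<r\le t\le T.\label{dom}
\end{gather}
Under $P_{s,x}$ the process $X$ is the sum of a continuous martingale
$M^X$ and a process of zero quadratic variation, and
$B=\int_s^\cdot\sigma^{-1}(\X_t)\,dM^X_t$ is a Brownian motion
\cite{R03}.

\begin{theorem}[Rozkosz]\label{roz}
Let $\varphi,G$ be bounded and compactly supported, and let $w$ be the
solution of \eqref{cauchy}, taken continuous on $\Qh$ and equal to
$\varphi$ at time $T$. For every $(s,x)\in\Qh$ the processes
$Y_t=w(\X_t)$ and $Z_t=(\sigma\nabla w)(\X_t)$ satisfy, with $r=s$,
\begin{equation}\label{bsde}
\begin{gathered}
Y_t=\varphi(X_T)+\int_t^TG(\X_\theta)\,d\theta
-\int_t^TZ_\theta\,dB_\theta,\quad t\in[r,T],\quad P_{s,x}\text{-a.s.},\\
E_{s,x}\Big(\sup_{[r,T]}|Y|^2+\int_r^T|Z_t|^2\,dt\Big)<\infty .
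\end{gathered}
\end{equation}
\end{theorem}

For $b=0$ this is a special case of \cite[Theorem 6.1]{R03}, where
Lipschitz generators are allowed. For general $b$ one applies that
theorem to the generator $G+\sigma^{-1}b\cdot z$ and absorbs the second
summand into the Brownian motion by Girsanov's theorem.

\begin{lemma}\label{lin}
Let $\varphi\in H$ and $G\in\HH$, and let $w$ solve \eqref{cauchy}.
There is a Borel function $\bar w$, with $\bar w(T)=\varphi$ and
$\bar w(t)=w(t)$ a.e.\ for each $t$, such that $Y=\bar w(\X)$ and
$Z=(\sigma\nabla w)(\X)$ satisfy \eqref{bsde} whenever $s\le r<T$ and
$E_{s,x}\int_r^TG^2(\X_t)\,dt<\infty$. The last condition always holds
if $r>s$.
\end{lemma}

\begin{proof}
The last assertion and the finiteness of $E_{s,x}\varphi^2(X_T)$ follow
from \eqref{dom}. By linearity we may assume that $\varphi,G\ge0$. Take
bounded compactly supported $0\le\varphi_j\uparrow\varphi$ and
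$0\le G_j\uparrow G$. The corresponding solutions $w_j$ converge to $w$
in $\WW$. By Theorem \ref{roz},
\[
w_j(\X_t)=E_{s,x}\Big(\varphi_j(X_T)+\int_t^TG_j(\X_\theta)\,d\theta
\,\Big|\,\GG^s_t\Big),
\]
so the $w_j$ increase pointwise. Let $\bar w$ be their limit where it is
finite, and $0$ elsewhere. By Doob's inequality, $w_j(\X)$ converges
uniformly on $[r,T]$ in $\LL_2(P_{s,x})$, necessarily to $\bar w(\X)$.
By \eqref{bsde} and It\^o's isometry, $(\sigma\nabla w_j)(\X)$ converges
in $\LL_2(dt\otimes P_{s,x})$ on $[r,T]$. Its limit is
$(\sigma\nabla w)(\X)$, because $X_t$ has a density. Hence \eqref{bsde}
passes to the limit.
\end{proof}

We now recall from \cite{K} the notions that enter the main theorem. The
Choquet capacity $\capa_L$ is given on compact sets $D\subset\Qo$ by
\[
\capa_L(D)=\int_0^T\!\!\int_{\R^d}
P_{s,x}(\X_t\in D\text{ for some }t\in(s,T))\,dx\,ds,
\]
and it is extended to $\Qh$ by $\capa_L(\{0\}\times A)=m(A)$. The
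abbreviation q.e.\ refers to $\capa_L$. Since $p>0$, a property which
holds q.e.\ holds at $(s,x)$ for every $s$ and a.e.\ $x$. A Borel
function $v$ is quasi-continuous (quasi-c\`adl\`ag) if $v(\X)$ is
$P_{s,x}$-a.s.\ continuous (c\`adl\`ag) on $[s,T]$ for q.e.\ $(s,x)$.

For open $O\subset\Qo$ put
$\capa_2(O)=\inf\{\|\eta\|_\WW:\eta\ge\mathbf 1_O\text{ a.e.}\}$, and
extend $\capa_2$ to other sets by outer regularity. The class
$\mathcal M_0^+$ consists of the positive Radon measures on $Q_T$ which
charge neither $\{0\}\times\R^d$ nor the $\capa_2$-null subsets of
$\Qo$, and whose restriction to $\{T\}\times\R^d$ is absolutely
continuous with respect to $m$. In integrals against such a measure
$\mu$, a function $\eta\in\WW$ stands for its $\capa_2$-quasi-continuous
representative, equal to $\eta(T)$ at time $T$. Smooth functions
converging to $\eta$ in $\WW$ converge to this representative
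$\mu$-a.e.\ along a subsequence (see \cite[Lemma 2.20]{DPP}).

A positive additive functional (PAF) is a family of
$\GG^r_t$-measurable variables $K_{r,t}$ such that for q.e.\ $(s,x)$,
$P_{s,x}$-a.s., $K_{s,\cdot}$ is increasing and c\`adl\`ag and
$K_{s,t}=K_{s,r}+K_{r,t}$ for $s\le r\le t\le T$. We write $K\sim\mu$ if
for q.e.\ $(s,x)$ and all Borel $\phi\ge0$,
\begin{equation}\label{revuz}
E_{s,x}\int_s^T\phi(\X_t)\,dK_{s,t}
=\int_{(s,T]\times\R^d}\phi(t,y)\,p(s,x,t,y)\,d\mu(t,y).
\end{equation}
The measure $dK_{s,t}$ is then the one denoted by $d\mu(t,X_t)$ in
\cite{K}.

\begin{definition}
An adapted triple $(Y,Z,K)$ on $[s,T]$ is a \emph{supersolution} under
$P_{s,x}$ if $K$ is increasing and c\`adl\`ag, $K_s=0$,
$E_{s,x}(\sup|Y|^2+\int_s^T|Z_t|^2dt+K_T^2)<\infty$, and a.s.
\[
Y_t=\varphi(X_T)+\int_t^Tf(\X_\theta,Y_\theta,Z_\theta)\,d\theta
+K_T-K_t-\int_t^TZ_\theta\,dB_\theta,\qquad t\in[s,T].
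\]
It solves RBSDE$_{s,x}(\varphi,f,h)$ if in addition $Y\ge h(\X)$ a.e.\
and $\int_s^T(Y_{t-}-U_{t-})\,dK_t=0$ a.s.\ for every c\`adl\`ag process
$U$ with $E_{s,x}\sup|U|^2<\infty$ and $h(\X)\le U\le Y$ a.e. Here a.e.\
refers to $dt\otimes P_{s,x}$.
\end{definition}

\section{Penalized problems and BSDEs}

In this section and the next we assume (H1), (H2) and, in place of (H3),
the following condition.
\begin{enumerate}
\item[(H3$'$)] $h\in\HH$ and $h\le\psi$ a.e., where for some $N\ge0$
\begin{equation}\label{onesided}
\|\psi\|_\PP\le N,\qquad
-\langle\partial_t\eta,\psi\rangle\le N\|\eta\|_\VV
\quad\text{for }0\le\eta\in C_c^\infty(\Qo).
\end{equation}
\end{enumerate}
Every $\psi\in\PP$ satisfies \eqref{onesided} for some $N$, because
$\EE(\psi,\eta)\ge\langle f_\psi,\eta\rangle$ for such $\eta$. Every
$\psi\in\WW$ satisfies it with $N=C\|\psi\|_\WW$. No relation between
$h(T)$ and $\varphi$ is required.

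Put $R=N+\|\varphi\|_H+\|g\|_\HH$, and let $u_n\in\WW$, $n\ge0$, be the
solution of \eqref{pen}.

\begin{proposition}\label{anal}
{\rm(i)} The sequence $\{u_n\}$ is increasing, and
\begin{equation}\label{energy}
\|u_n\|_\PP\le CR,\qquad
|\langle k_n,\eta\rangle|\le CR\|\eta\|_\WW\quad\text{for }\eta\in\WW .
\end{equation}
{\rm(ii)} It converges in $\HH$ to a function $u\ge h$ with
$\|u\|_\PP\le CR$. Moreover, $\nabla u_n\to\nabla u$ and
$f_{u_n}\to f_u$ weakly in $\HH$ and strongly in $\LL_p(\pi)$ for
$1\le p<2$.

\noindent{\rm(iii)} If $v\in\VV$, $v\ge h$ and
$\EE(v,\eta)\ge(\varphi,\eta(T))+\langle f_v,\eta\rangle$ for all
nonnegative $\eta\in\DD$, then $v\ge u$.
\end{proposition}

\begin{proof}
By \eqref{weak}, Lemma \ref{max} applies to $z=u_{n+1}-u_n$, since
$k_{n+1}-k_n\ge-n|z|$. It also applies to $z=v-u_n$ with $v$ as in
(iii), since then $k_n\le n|z|$. This gives monotonicity and (iii).

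We turn to \eqref{energy}. As $\|u_0\|_\WW\le CR$, the function
$\psi_0=\psi-u_0$ satisfies \eqref{onesided} with $CR$ in place of $N$.
Put $w=u_n-u_0$. Then $w\ge0$, $w(T)=0$ and
$k_n(w-\psi_0)=k_n(u_n-\psi)\le0$. Testing the equation for $w$ with
$w-\psi_0$ on $(t,T)$ gives
\begin{multline}\label{test}
\tfrac12\|w(t)\|_H^2+\int_t^T\EE_\theta(w,w)\,d\theta\\
\le\int_t^T\big[\EE_\theta(w,\psi_0)+(f_{u_n}-f_{u_0},w-\psi_0)\big]
\,d\theta-\int_t^T(\partial_\theta w,\psi_0)\,d\theta .
\end{multline}
By density, we may use \eqref{onesided} for $\psi_0$ with
$\eta(\theta)=\min\{(\theta-t)^+/\varepsilon,1\}\,w(\theta)$. Letting
$\varepsilon\downarrow0$ we obtain
\[
-\int_t^T(\partial_\theta w,\psi_0)\,d\theta
\le CR\big(\|w\|_{\LL_2(t,T;V)}+\|w(t)\|_H\big).
\]
Insert this in \eqref{test}. Since
$|f_{u_n}-f_{u_0}|\le C(|w|+|\nabla w|)$, Young's inequality yields
\[
\|w(t)\|_H^2+\int_t^T\|w\|_V^2\,d\theta
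\le CR^2+C\int_t^T\|w\|_H^2\,d\theta .
\]
Gronwall's lemma gives the first bound in \eqref{energy}. The second
follows from the first and \eqref{weak} with $G=f_{u_n}+k_n$.

Consequently $u_n\uparrow u$, strongly in $\HH$ and weakly in $\VV$, and
$\|u\|_\PP\le CR$. Taking $\eta=1$ in \eqref{energy} we get
$\int k_n\,d\pi\le CR$, whence $u\ge h$.

Finally, let $l\ge n$, $z=u_l-u_n$ and $\delta>0$. Test the equation for
$z$ with $z\wedge\delta$. The time derivative contributes a nonnegative
term, because $z\ge0$ and $z(T)=0$. Thus
\[
\frac\lambda2\int_{\{z<\delta\}}|\nabla z|^2\,d\pi
\le\delta\int\big(C|\nabla z|+|f_{u_l}-f_{u_n}|+k_l\big)\,d\pi
\le CR\delta ,
\]
and so
\[
\int|\nabla z|\,d\pi\le C(R\delta)^{1/2}
+CR\,\pi(u-u_n\ge\delta)^{1/2}.
\]
Letting $n\to\infty$ and then $\delta\downarrow0$, we see that
$\{\nabla u_n\}$ is a Cauchy sequence in $\LL_1(\pi)$. It is bounded in
$\LL_2(\pi)$, so it converges in $\LL_p(\pi)$ for $p<2$. The assertions
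on $f_{u_n}$ follow from (H2).
\end{proof}

Let $\bar u_n$ be the version of $u_n$ given by Lemma \ref{lin}. From
now on we take $k_n=n(h-\bar u_n)^+$ and write
\[
Y^n_t=\bar u_n(\X_t),\qquad Z^n_t=(\sigma\nabla u_n)(\X_t),\qquad
K^n_{r,t}=\int_r^tk_n(\X_\theta)\,d\theta .
\]
Under every $P_{s,x}$ we then have, a.s.\ for $t\in(s,T]$,
\begin{equation}\label{penbsde}
Y^n_t=\varphi(X_T)+\int_t^Tf_{u_n}(\X_\theta)\,d\theta+K^n_{t,T}
-\int_t^TZ^n_\theta\,dB_\theta .
\end{equation}
Put $S_s=\esssup_{s\le t\le T}h^+(\X_t)$ and
\[
\Gamma_0(s,x)=E_{s,x}\Big(\varphi^2(X_T)+\int_s^Tg^2(\X_t)\,dt\Big),
\qquad\Gamma(s,x)=\Gamma_0(s,x)+E_{s,x}S_s^2 .
\]
Let $F=\{(s,x)\in\Qh:\Gamma(s,x)<\infty\}$. Since
$E_{s,x}\varphi^2(X_T)$ is always finite, this is the set $F$ of
\cite[Theorem 5.3]{K}.

\begin{proposition}\label{stoch}
{\rm(i)} $\int\Gamma(s,x)\,\nu(dx)\le CR^2$ for every $s\in[0,T)$, and
$\capa_L(\Qh\setminus F)=0$.

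\noindent{\rm(ii)} If $(s,x)\in F$, then \eqref{penbsde} holds on
$[s,T]$ and
\begin{equation}\label{apriori}
E_{s,x}\Big(\sup_{[s,T]}|Y^n|^2+\int_s^T|Z^n_t|^2\,dt+|K^n_{s,T}|^2\Big)
\le C\,\Gamma(s,x).
\end{equation}
\end{proposition}

\begin{proof}
Denote by $I_n(r)$ the left-hand side of \eqref{apriori} with the time
interval $[s,T]$ replaced by $[r,T]$, and let
\[
J_n(r)=E_{s,x}\Big(|Y^n_r|^2+\int_r^T(|Y^n_t|^2+|Z^n_t|^2)\,dt\Big).
\]
Suppose that Lemma \ref{lin} applies to $u_n$ on $[r,T]$. Then $I_n(r)$
is finite. Equation \eqref{penbsde} at $t=r$ expresses $K^n_{r,T}$
through the other terms. Since $0\le K^n_{t,T}\le K^n_{r,T}$, the same
equation and Doob's inequality then bound $\sup_{[r,T]}|Y^n|$. This
gives
\begin{equation}\label{IJ}
I_n(r)\le C\big(\Gamma_0(s,x)+J_n(r)\big).
\end{equation}

(i) Fix $s$. By \eqref{equiv}, for a.e.\ $x$ we may take $r=s$ in
\eqref{IJ}. Integrating in $x$ and using \eqref{equiv} and
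\eqref{energy}, we get $\int I_n(s)\,\nu(dx)\le CR^2$. As
$h\le\lim\bar u_n$ a.e., we have
$S_s\le\liminf_n\sup_{[s,T]}|Y^n|$ a.s. Fatou's lemma gives the first
claim. In particular, every time section of $\Qh\setminus F$ is
$m$-null.

Let $D\subset\Qo\setminus F$ be compact and let
$\tau=\inf\{t\ge s:\X_t\in D\}\wedge T$. By the strong Markov property,
\[
E_{s,x}\big(\Gamma(\X_\tau);\,\tau<T\big)\le\Gamma(s,x).
\]
Since $\Gamma=\infty$ on $D$, we get $P_{s,x}(\tau<T)=0$ for
$(s,x)\in F$. Hence $\capa_L(D)=0$, and the second claim follows by
capacitability.

(ii) Let $r>s$. We have $Y^n\,dK^n\le S_s\,dK^n$ and
\[
2Y^nf_{u_n}(\X)\le g^2(\X)+C|Y^n|^2+\tfrac12|Z^n|^2 .
\]
It\^o's formula for $e^{\beta t}|Y^n_t|^2$ with $\beta=C+1$ therefore
gives
\[
J_n(r)\le C\big(\Gamma_0+E_{s,x}S_sK^n_{r,T}\big)
\le C\big(\Gamma+\Gamma^{1/2}I_n(r)^{1/2}\big),
\]
where $\Gamma_0$ and $\Gamma$ are evaluated at $(s,x)$. Combined with
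\eqref{IJ}, this shows that $I_n(r)\le C\Gamma$ for all $r>s$. Letting
$r\downarrow s$ and using $k_n\le n(h^++|\bar u_n|)$, we find that
$E_{s,x}\int_s^T(f_{u_n}+k_n)^2(\X_t)\,dt<\infty$. So Lemma \ref{lin},
and with it the preceding argument, applies also with $r=s$.
\end{proof}

\section{Convex combinations, additive functional and measure}

Put $\bar u=\lim\bar u_n$ where a finite limit exists, and $\bar u=0$
elsewhere. This is a version of $u$, and $\bar u(T)=\varphi$. Write
\[
Y_t=\bar u(\X_t),\qquad Z_t=(\sigma\nabla u)(\X_t).
\]
By Proposition \ref{anal}(ii) and Mazur's lemma, for each $j$ there is a
finite convex combination $(v_j,G_j,\kappa_j)$ of the triples
$(\bar u_n,f_{u_n},k_n)$, $n\ge j$, such that
\begin{equation}\label{mazur}
\|\nabla v_j-\nabla u\|_\HH+\|G_j-f_u\|_\HH\le2^{-j}.
\end{equation}
Define $K_{t,t}=0$ and
\begin{equation}\label{defK}
K_{r,t}=\lim_{q\downarrow r}\,\limsup_{j\to\infty}
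\int_q^t\kappa_j(\X_\theta)\,d\theta,\qquad 0\le r<t\le T .
\end{equation}
The outer limit is monotone. Clearly $K_{r,t}$ is $\GG^r_t$-measurable,
and its definition does not involve a starting point.

\begin{proposition}\label{limit}
Let $(s,x)\in F$. Then $P_{s,x}$-a.s.\ $Y^n_t\uparrow Y_t$ for all
$t\in[s,T]$. The triple $(Y,Z,K_{s,\cdot})$ is a supersolution and
satisfies the bound \eqref{apriori}. Moreover, $\bar u$ is
quasi-c\`adl\`ag and $K$ is a PAF.
\end{proposition}

\begin{proof}
The processes $Y^n$ are continuous and $u_n\le u_{n+1}$ a.e., so
$Y^n\le Y^{n+1}$ on $[s,T]$. By \eqref{apriori} their limit is finite.
Hence it equals $Y$, it is lower semicontinuous, and
$E_{s,x}\sup|Y|^2\le C\Gamma(s,x)$. Since $X_t$ has a density,
Proposition \ref{anal}(ii) shows that $Z^n\to Z$ in
$dt\otimes P_{s,x}$-measure. Using \eqref{apriori} again, we get
$E_{s,x}\int_s^T|Z_t|^2dt\le C\Gamma(s,x)$ and
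\begin{equation}\label{eps}
\varepsilon_n:=E_{s,x}\int_s^T|f_{u_n}-f_u|(\X_t)\,dt\to0 .
\end{equation}
Consider the lower semicontinuous process
\[
A_t=Y_t-\varphi(X_T)-\int_t^Tf_u(\X_\theta)\,d\theta
+\int_t^TZ_\theta\,dB_\theta,\qquad t\in[s,T].
\]
Taking convex combinations in \eqref{penbsde} gives
\[
\int_t^T\kappa_j(\X_\theta)\,d\theta
=v_j(\X_t)-\varphi(X_T)-\int_t^TG_j(\X_\theta)\,d\theta
+\int_t^T(\sigma\nabla v_j)(\X_\theta)\,dB_\theta .
\]
Here $Y^j_t\le v_j(\X_t)\le Y_t$. By \eqref{dom}, \eqref{mazur}, Doob's
inequality and the Borel--Cantelli lemma, the two integrals on the right
converge a.s., uniformly on every $[r,T]$ with $r>s$, to the integrals in
the definition of $A$. Therefore, a.s.,
\begin{equation}\label{pathwise}
\lim_{j\to\infty}\int_t^T\kappa_j(\X_\theta)\,d\theta=A_t
\qquad\text{for all }t\in(s,T].
\end{equation}
Thus $A$ is nonincreasing on $(s,T]$. Being lower semicontinuous, it is
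right continuous there, and $A_s\le A_{s+}$. On the other hand,
$E_{s,x}A_t=\lim_nE_{s,x}K^n_{t,T}$ by \eqref{penbsde} and \eqref{eps},
so $E_{s,x}A_t$ is nonincreasing on the closed interval $[s,T]$. Hence
$E_{s,x}A_{s+}\le E_{s,x}A_s$, and $A_s=A_{s+}$ a.s.

Now \eqref{defK} and \eqref{pathwise} give $K_{r,t}=A_r-A_t$ for all
$s\le r\le t\le T$. Since $A_T=0$, $E_{s,x}A_s^2\le C\Gamma(s,x)$ and
$\capa_L(\Qh\setminus F)=0$, the remaining assertions follow.
\end{proof}

\begin{proposition}\label{minimal}
Let $(s,x)\in F$. For $P_{s,x}$-almost every path,
\[
\int_s^T(Y_{t-}-U_{t-})\,dK_{s,t}=0
\]
for all c\`adl\`ag functions $U$ on $(s,T]$ such that
$h(\X_t)\le U_t\le Y_t$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
For rational $r\in(s,T)$ let
$\tau_n=\inf\{t\ge r:K^n_{r,t}>0\}\wedge T$. Subtract the equation for
$Y^n$ from that for $Y$ on $[r,\tau_n]$. Since $K^n_{r,\tau_n}=0$,
\[
E_{s,x}\big(Y_{\tau_n}-Y^n_{\tau_n}+K_{r,\tau_n}\big)
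\le E_{s,x}(Y_r-Y^n_r)+\varepsilon_n\to0 .
\]
Both $Y-Y^n$ and $K$ are nonnegative. By Fatou's lemma, a.s.\ for all
such $r$,
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\big(Y_{\tau_n}-Y^n_{\tau_n}+K_{r,\tau_n}\big)=0 .
\end{equation}

Fix a path with this property and a function $U$. If $\tau_n<T$, then
every right neighbourhood of $\tau_n$ contains a set of positive measure
on which $Y^n<h(\X)\le U$. Hence $Y^n_{\tau_n}\le U_{\tau_n}$.

Suppose that $Y_{t-}>U_{t-}$. Choose $\delta>0$ and a rational
$r\in(s,t)$ such that $Y-U\ge\delta$ on $[r,t)$. If $\tau_n<t$, then
$Y_{\tau_n}-Y^n_{\tau_n}\ge\delta$. If $\tau_n\ge t$, then
$K_{r,\tau_n}\ge K_{r,t}$. So \eqref{liminf} forces $K_{r,t}=0$. Thus
$\{t:Y_{t-}>U_{t-}\}$ is covered by the countably many intervals
$\{t>r:K_{r,t}=0\}$, each of which is $dK$-null. As $Y_{t-}\ge U_{t-}$
for all $t$, the proof is complete.
\end{proof}

\begin{proposition}\label{measure}
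There is $\mu\in\mathcal M_0^+$ such that \eqref{revuz} holds for all
$(s,x)\in F$ and
\begin{equation}\label{eqmu}
\EE(u,\eta)=(\varphi,\eta(T))+\langle f_u,\eta\rangle
+\int_{Q_T}\eta\varrho^2\,d\mu,\qquad\eta\in\WW_0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{weak} and Proposition \ref{anal}, $\langle k_n,\eta\rangle$
converges for $\eta\in\DD$, and $\langle k_n,1\rangle\le CR$. Hence the
measures $k_n\,dt\,dx$, and with them $\kappa_j\,dt\,dx$, converge
vaguely on $(0,T]\times\R^d$ to a measure $\mu$. It satisfies
$\int\varrho^2d\mu\le CR$, and \eqref{eqmu} holds for $\eta\in\DD$. We
put $\mu(\{0\}\times\R^d)=0$. If $O\subset\Qo$ is open and
$\eta\ge\mathbf 1_O$ a.e., then by \eqref{energy}
\[
\int_O\varrho^2\,d\mu\le\liminf_n\langle k_n,\eta\rangle
\le CR\|\eta\|_\WW .
\]
So $\mu$ charges no $\capa_2$-null set.

Let $(s,x)\in F$ and $\phi\in C_c((s,T]\times\R^d)$. We have
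\[
E_{s,x}\int_s^T(\phi\kappa_j)(\X_t)\,dt
=\int\phi(t,y)\,p(s,x,t,y)\,\kappa_j(t,y)\,dt\,dy .
\]
The random integrals on the left converge a.s.\ to
$\int_s^T\phi(\X_t)\,dK_{s,t}$ by \eqref{pathwise}, and they are bounded
in $\LL_2$ by \eqref{apriori}. On the right, $\phi p$ is continuous and
compactly supported. In the limit we get \eqref{revuz} for such $\phi$,
and hence for all Borel $\phi\ge0$. Taking
$\phi=\mathbf 1_{\{T\}\times A}$ with $m(A)=0$ shows that
$\mu(\{T\}\times A)=0$. Thus $\mu\in\mathcal M_0^+$.

It remains to extend \eqref{eqmu} from $\DD$ to $\WW_0$. Let
$\eta\in\DD$. Proposition \ref{stoch}(i), applied to zero terminal value,
zero generator and the obstacles $h=\psi=\pm\eta$, gives
\[
\int E_{0,x}\sup_{[0,T]}|\eta(\X)|^2\,\nu(dx)\le C\|\eta\|_\WW^2 .
\]
Also $\int E_{0,x}K_{0,T}^2\,\nu(dx)\le CR^2$, by Propositions
\ref{limit} and \ref{stoch}(i). Therefore \eqref{equiv}, \eqref{revuz}
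and the Cauchy--Schwarz inequality yield
\[
\int|\eta|\varrho^2\,d\mu
\le C\int E_{0,x}\int_0^T|\eta(\X_t)|\,dK_{0,t}\,\nu(dx)
\le CR\|\eta\|_\WW .
\]
Consequently a sequence in $\DD$ which converges in $\WW$ also converges
in $\LL_1(\varrho^2\mu)$, to the quasi-continuous representative of its
limit. This proves \eqref{eqmu}.
\end{proof}

\section{Solution of the obstacle problem and RBSDEs}

The notion of solution is that of \cite{K}.

\begin{definition}\label{defop}
A pair $(u,\mu)\in\PP\times\mathcal M_0^+$ solves OP$(\varphi,f,h)$ if
\begin{enumerate}
\item[(a)] \eqref{eqmu} holds,
\item[(b)] $u\ge h$ a.e.,
\item[(c)] for a quasi-c\`adl\`ag version $\bar u$ of $u$, a PAF
$K\sim\mu$ and q.e.\ $(s,x)$,
\[
\int_s^T\big(\bar u(\X)_{t-}-h^*(\X)_{t-}\big)\,dK_{s,t}=0
\qquad P_{s,x}\text{-a.s.}
\]
whenever $h^*$ is quasi-c\`adl\`ag, $\|h^*\|_\PP<\infty$ and
$h\le h^*\le u$ a.e.
\end{enumerate}
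\end{definition}

\begin{lemma}\label{uniq}
Two supersolutions $(Y,Z,K)$ and $(Y',Z',K')$ under $P_{s,x}$ coincide
if
\[
\int_s^T(Y_{t-}-Y'_{t-})^+\,dK_t=\int_s^T(Y'_{t-}-Y_{t-})^+\,dK'_t=0
\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
The measure $(Y_{t-}-Y'_{t-})\,d(K-K')_t$ is nonpositive. Apply It\^o's
formula to $e^{\beta t}|Y_t-Y'_t|^2$. Dropping this measure and the
squared jumps, and using (H2), we get
\[
E_{s,x}\int_s^Te^{\beta t}
\big((\beta-C)|Y_t-Y'_t|^2+\tfrac12|Z_t-Z'_t|^2\big)\,dt\le0 .
\]
For $\beta>C$ this gives $Y=Y'$ and $Z=Z'$, and then $K=K'$.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}.
\begin{enumerate}
\item[\rm(i)] {\rm OP}$(\varphi,f,h)$ has exactly one solution
$(u,\mu)$.
\item[\rm(ii)] $\capa_L(\Qh\setminus F)=0$. There are a
quasi-c\`adl\`ag version $\bar u$ of $u$ and a PAF $K\sim\mu$ such that
for every $(s,x)\in F$ the triple
\[
\big(\bar u(t,X_t),\ (\sigma\nabla u)(t,X_t),\ K_{s,t}\big),
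\qquad t\in[s,T],
\]
is the unique solution of {\rm RBSDE}$_{s,x}(\varphi,f,h)$.
\item[\rm(iii)] Quasi-continuous versions $\bar u_n$ of the solutions of
\eqref{pen} increase to $\bar u$ q.e.\ and converge to it in
$\LL_{2,\varrho}(Q_T)$. Furthermore, $\nabla u_n\to\nabla u$ in
$\LL_p(Q_T;\varrho^2\,dt\,dx)$ for $1\le p<2$, and also for $p=2$ if $h$
is quasi-continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence and representation.} Since (H3) implies (H3$'$), we may
take $u,\bar u,K,\mu$ from Sections 3 and 4. By Propositions \ref{anal}
and \ref{measure}, $u\in\PP$, $\mu\in\mathcal M_0^+$, $K\sim\mu$, and
(a), (b) hold. If $h^*$ is quasi-c\`adl\`ag, then the Markov property at
times $r\downarrow s$ shows that $h^*(\X)$ is c\`adl\`ag on $(s,T]$ under
every $P_{s,x}$. So Proposition \ref{minimal} gives (c) at all points of
$F$, and $\capa_L(\Qh\setminus F)=0$ by Proposition \ref{stoch}.

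By Propositions \ref{limit} and \ref{minimal}, the triple in (ii) solves
the RBSDE. If $(Y',Z',K')$ is another solution, the two minimality
conditions with $U=Y\wedge Y'$ are the hypotheses of Lemma \ref{uniq},
so the solutions coincide.

\emph{Uniqueness.} Let $(u',\mu')$ be any solution of
OP$(\varphi,f,h)$. Proposition \ref{anal}(iii) gives $h\le u\le u'$.
Since $u'\in\PP$, we may apply Sections 3 and 4 with $u'$ in the role of
both $h$ and $\psi$. The limit so obtained is at least $u'$ by
Proposition \ref{anal}(ii) and at most $u'$ by Proposition
\ref{anal}(iii). Hence it is $u'$, and by \eqref{eqmu} its measure is
$\mu'$. We thus have a quasi-c\`adl\`ag version $\bar u'$ of $u'$ and a
PAF $K'\sim\mu'$ such that, with $Y'=\bar u'(\X)$, the triple
$(Y',(\sigma\nabla u')(\X),K'_{0,\cdot})$ is a supersolution under
$P_{0,x}$ for a.e.\ $x$. Clearly $Y\le Y'$.

Let $\tilde K$ be the PAF appearing in (c) for $(u',\mu')$. By
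\eqref{revuz}, $E_{t,y}\tilde K_{t,T}=E_{t,y}K'_{t,T}<\infty$ for every
$t$ and a.e.\ $y$. By the Markov property,
$\tilde K_{0,\cdot}-K'_{0,\cdot}$ is then a $P_{0,x}$-martingale for
a.e.\ $x$. The process $Y'_{t-}-Y_{t-}$ is nonnegative and predictable,
and it does not depend on the quasi-c\`adl\`ag versions chosen. So (c)
with $h^*=\bar u$ gives
\[
E_{0,x}\int_0^T(Y'_{t-}-Y_{t-})\,dK'_{0,t}
=E_{0,x}\int_0^T(Y'_{t-}-Y_{t-})\,d\tilde K_{0,t}=0 .
\]
By Lemma \ref{uniq}, $Y=Y'$. Since $p>0$, we conclude that $u=u'$ a.e.,
and $\mu=\mu'$ by \eqref{eqmu}.

\emph{Convergence.} Except for the case $p=2$, part (iii) is contained
in Propositions \ref{anal}, \ref{stoch} and \ref{limit}. Let $h$ be
quasi-continuous. For a.e.\ $x$, $P_{0,x}$-a.s., the process $U=h(\X)$
is continuous and $U\le Y$ on $[0,T]$; at time $T$ we use
$h(T)\le\varphi$. If $K_{0,\cdot}$ had a jump at $t$, Proposition
\ref{minimal} would give
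\[
Y_{t-}=U_t\le Y_t=Y_{t-}-\Delta K_{0,t}<Y_{t-},
\]
which is impossible. Hence $Y$ is continuous, and by Dini's theorem
$\Delta_n:=\sup_{[0,T]}(Y-Y^n)\downarrow0$ a.s. As
$(Y-Y^n)\,dK^n\ge0$, It\^o's formula gives
\[
E_{0,x}\int_0^T|Z_t-Z^n_t|^2\,dt
\le2E_{0,x}\Big[\Delta_n\Big(K_{0,T}
+\int_0^T|f_u-f_{u_n}|(\X_t)\,dt\Big)\Big].
\]
Integrate with respect to $\nu$. By \eqref{equiv} and Propositions
\ref{stoch} and \ref{limit},
\[
\|\nabla u-\nabla u_n\|_\HH^2
\le CR\Big(\int E_{0,x}\Delta_n^2\,\nu(dx)\Big)^{1/2}.
\]
The right-hand side is finite for $n=0$, so it tends to $0$ by dominated
convergence.
\end{proof}

\begin{remark}\label{versions}
If two quasi-c\`adl\`ag functions agree a.e., then for q.e.\ $(s,x)$
they agree along almost every path on $[s,T)$. In particular they agree
q.e. Hence condition (c) and part (iii) do not depend on the versions
chosen, and the representation in (ii) holds q.e.\ for any
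quasi-c\`adl\`ag version with terminal value $\varphi$. The
representation at \emph{every} point of $F$ necessarily refers to a
particular version, since a version may be altered at one point. Here,
as in the proof in \cite{K}, it is the limit of the $\bar u_n$.
\end{remark}

In \cite{K} the convergence of gradients is stated in a space
$\LL_{p,\varrho}$ normed by $\|v\varrho\|_p$. For $p=2$ this is the space
in (iii). For $p<2$ our argument gives convergence in that norm whenever
$\int\Gamma(0,x)^{p/2}\varrho^p(x)\,dx<\infty$. Indeed,
$E_{0,x}\int_0^T|Z^n_t-Z_t|^p\,dt$ tends to $0$ for a.e.\ $x$ and is at
most $C\Gamma(0,x)^{p/2}$, and \eqref{equiv} also holds for the weight
$\varrho^p$. Under (H1)--(H3) alone the weight has to be read as in
(iii), as the following example shows.

\begin{example}\label{weight}
Let $d=1$, $L_t=\frac12\partial_x^2$, $f=0$, $\varphi=0$, and
\[
\omega(x)=\frac{1}{\varrho(x)(e+x^2)^{1/4}\log(e+x^2)} .
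\]
Then $\omega\varrho$ belongs to $\LL_2(\R)$, but not to $\LL_p(\R)$ for
$p<2$. Put $h(T)=0$, and for $t<T$ let $h(t)$ be the convolution of
$(2+\sin x)\,\omega(x)$ with the centred Gaussian density of variance
$T-t$. Conditions (H1)--(H3) hold, and substitution in \eqref{pen} shows
that
\[
u_n=(1-e^{-n(T-t)})h,\qquad u=h .
\]
The ratio $\omega(x-y)/\omega(x)$ tends to $1$ as $|x|\to\infty$ and is
bounded by a polynomial in $|y|$. So for each $t<T$,
\[
\partial_xh(t,x)=\omega(x)\big(e^{-(T-t)/2}\cos x+o(1)\big),
\qquad|x|\to\infty .
\]
Therefore $\|\varrho\,\partial_x(u-u_n)\|_p=\infty$ for all $n$ and all
$p\in[1,2)$.
\end{example}

\end{document}
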